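\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Exact spreading exponents of the multifractal kicked rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lemari\'e and Gong deduced scaling laws in time $t$ and size $N$ for critical long-range systems from a postulated wave packet profile. We prove the laws for the moments in their model, the random-phase kicked rotor with a logarithmic singularity, at every kick strength and with no scaling hypothesis. The time-averaged probability beyond momentum $R$ is at most $Ct/R$, and the probability at momentum $p$ is at least $t^{1-\epsilon}/p^2$ for $t\le|p|\le cN$. Hence $\langle|p|^k\rangle=t^{k+o(1)}$ for $k<1$ and $\langle|p|^k\rangle=t^{1+o(1)}N^{k-1}$ for $k>1$, until saturation at $t=N^{1+o(1)}$. The lower bound requires excluding destructive interference between the deterministic long-range hoppings on all scales, which we do by combining coherent backscattering with a submartingale inequality. We also show that the proposed saturation law $N^{1-q}$ for the inverse participation ratios of the packet is not universal: for weak kicks it fails for every positive $q\neq1$.
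\end{abstract}

\maketitle

\section{Introduction}

At an Anderson transition the eigenstates are neither localized nor ergodic \cite{Anderson,EM}. Their inverse participation ratios $P_q(\Psi)=\sum_x|\Psi(x)|^{2q}$ scale on average as $N^{-(q-1)D_q}$, with multifractal dimensions $0<D_q<1$. In one dimension this regime is expected when the hoppings decay as the inverse distance \cite{Levitov}. The standard examples are the power-law random banded matrices (PRBM) \cite{PRBM} and the kicked rotor with a logarithmic singularity \cite{GW}, also called the multifractal kicked rotor (MKR).

Wave packets in such systems have algebraic tails, so their moments depend on both time and size. Chen, Lemari\'e and Gong \cite{CLG} described this with a profile made of two power laws, extending Ref.~\cite{Ketzmerick}. They obtained $\langle|p|^k\rangle\sim t^{kD_2^\mu/D_2^\psi}$ for $k<1$ and $\langle|p|^k\rangle\sim t^{D_2^\mu/D_2^\psi}N^{k-1}$ for $k>1$, where $D_2^\mu$ and $D_2^\psi$ are the spectral and spatial correlation dimensions. These are expected to coincide, and were fitted as $0.64$ and $0.70$. The same profile predicts that the participation ratios of the packet saturate at $N^{1-q}$ for all $q<1/(1-D_2^\psi)$.

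The other evidence known to us is perturbative, field-theoretic, or concerns other models. A tail proportional to $t/p^2$ was found in perturbation theory for the related Ruijsenaars--Schneider map, together with numerical signs of strongly multifractal packets \cite{GMGG}. Chen and Liao recently derived a nonlinear sigma model for the singular rotor \cite{ChenLiao}, and stressed that its hoppings are correlated, unlike those of the PRBM. Rigorous delocalization and transport estimates for the PRBM assume independent entries and a bandwidth $W\ge N^\epsilon$ \cite{FYY}. For deterministic hoppings that decay faster than the critical power, localization has been proved under various hypotheses \cite{AM,JiangShi}.

In this paper we determine the exponents of all moments of the MKR rigorously, at every kick strength. The main result is the pointwise lower bound of Eq.~\eqref{lower}. The obstacle is that the kick matrix between two distant regions is nearly of rank one. A wave is coupled to remote sites mainly through the sum of its amplitudes, which we call its monopole, and interference could make this sum anomalously small. We show that, with a probability bounded away from zero, it does not. Our second result, Eq.~\eqref{weak}, disproves the law $N^{1-q}$ for weak kicks.

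Section~\ref{model} defines the model, and Sec.~\ref{avg} collects the phase averages that we need. Section~\ref{mono} contains the estimate on the monopole. The bounds on the profile are derived in Sec.~\ref{profile} and the scaling laws in Sec.~\ref{scaling}. We conclude in Sec.~\ref{concl}. Four appendices complete the proofs.

\section{The model}\label{model}

The Floquet operator on a ring of $N$ momentum sites is $U=DT_N$. The diagonal entries $d_x$ of $D$ are independent and uniform on the unit circle. The kick has matrix elements $T_N(x-y)$, where
\begin{equation}
T_N(x)=\frac1N\sum_{j}e^{-iKV(\vartheta_j)+i\vartheta_jx},\qquad V(\vartheta)=\ln\frac{|\vartheta|}{\pi},\qquad \vartheta_j=\frac{2\pi j}{N}\in(-\pi,\pi].
\end{equation}
Here $K>0$, and $V(0)$ is given any real value, so that $T_N$ is unitary and symmetric. The slightly different regularization of Ref.~\cite{CLG} is treated in App.~\ref{appA}. Let $T$ be the kick on the infinite line, $|x|$ the distance to the origin, and $\nabla$ the forward difference. Appendix~\ref{appA} shows that
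\begin{gather}
T(x)=\kappa|x|^{-1+iK}+O(x^{-2}),\qquad |\kappa|^2=\frac{K}{2\pi}\tanh\frac{\pi K}{2}>0,\label{kernel}\\
|T_N(x)-T(x)|\le C/N,\qquad |\nabla(T_N-T)(x)|\le C/N^2\qquad(|x|\le N/2).\label{ring}
\end{gather}

The packet starts at the origin. We average over the phases, denoted by $\E$, and over time with an exponential weight of mean $t$:
\begin{equation}\label{Pi}
\Pi_t(x)=(1-r^2)\sum_{s\ge0}r^{2s}\,\E|(U^s)_{x0}|^2=(1-r^2)\,\E\big|(D^{-1}-rT_N)^{-1}_{x0}\big|^2,\qquad r^2=\frac{t}{1+t}.
\end{equation}
The second form follows by expanding in $r$, since the law of $D$ is invariant under a global rotation. The moments are $\langle|p|^k\rangle_t=\sum_x|x|^k\Pi_t(x)$.

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix, and $\|\cdot\|_1$ is the trace norm. We write $1_A$ for the projection on a set $A$ and $\one$ for a vector of ones. The constants $c,C>0$ may change from line to line, but never depend on $t$ or $N$.

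\section{Averaging over the phases}\label{avg}

Regard a symmetric unitary matrix $S$ as a scattering matrix between open sites. To \emph{close} a finite set $A$ is to send the outgoing wave at each $x\in A$ back in with the phase $d_x$. The remaining sites then have the scattering matrix
\begin{equation}
S'=S+Sg_AS,\qquad g_A=(D_A^{-1}-S_{AA})^{-1},
\end{equation}
where $g_A$ exists almost surely and is extended by zero. By conservation of flux, $S'$ is again symmetric and unitary. Closing two sets in succession is the same as closing their union. For a single site $x$,
\begin{equation}\label{onesite}
S'_{yz}=S_{yz}+\frac{d_xS_{yx}S_{xz}}{1-d_xS_{xx}},\qquad \E S'_{yz}=S_{yz},\qquad \E|S'_{yz}|^2=|S_{yz}|^2+\frac{|S_{yx}|^2|S_{xz}|^2}{1-|S_{xx}|^2}.
\end{equation}
The last term is absent if $|S_{xx}|=1$. This is the familiar random-phase composition rule \cite{ATAF}, and it coincides with the star--mesh transformation of a resistor network with conductances $|S_{yz}|^2$ \cite{DS}.

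Define $\cE_S(f)=\frac12\sum_{y,z}|S_{yz}|^2|f_y-f_z|^2$. The last term of Eq.~\eqref{onesite} contributes $\min_v\sum_{y\ne x}|S_{yx}|^2|f_y-v|^2$ to $\E\,\cE_{S'}(f)$. Taking $v=f_x$ and iterating gives the Dirichlet principle
\begin{equation}\label{dir}
\E\,\cE_{S'}(f)\le\cE_S(f).
\end{equation}

Two further bounds are proved in App.~\ref{appB}. The first expresses conservation of flux:
\begin{equation}\label{flux}
\E\|S_{A^cA}\,g_AX\|^2\le\|X\|^2,\qquad \E\|Xg_A\,S_{AA^c}\|^2\le\|X\|^2 .
\end{equation}
The second is a fractional-moment bound of the kind used in localization theory \cite{AM,AENSS,HJS}. For any contraction $M$ and $0<s<1$,
\begin{equation}\label{frac}
\E\|X(D^{-1}-M)^{-1}Y\|^s\le C_s\|X\|^s\|Y\|^s .
\end{equation}
The matrices $S,M,X,Y$ must be independent of the phases being averaged. We use Eqs.~\eqref{dir}--\eqref{frac} as tools and claim no priority for them.

We also need a norm that detects smooth matrices. Let $\gamma(E)$ be the least $\gamma$ such that $E=X^TY$, with all columns of $X$ and $Y$ of squared norm at most $\gamma$. It is bounded by the operator norm. If $E$ has $l$ consecutive rows and $l'$ columns, then
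\begin{equation}\label{gamma}
\gamma(E)\le\max|E_{xy}|+l\max|E_{x+1,y}-E_{xy}|,\qquad \|E\|_1\le\sqrt{ll'}\,\gamma(E).
\end{equation}
The first bound follows by writing each row as the first row plus a sum of differences.

\section{The monopole of a stationary wave}\label{mono}

In this section we work on the infinite line. Close a finite set $B$ not containing the origin, and inject a unit wave at the origin. With $G_B=(D_B^{-1}-T_{BB})^{-1}$ and $S^B=T+TG_BT$, define
\begin{equation}
\chi^B=(1+G_BT)\delta_0,\qquad u^B=1_{(B\cup\{0\})^c}T\chi^B,\qquad F_B=\|u^B\|^2=1-|S^B_{00}|^2,\qquad a_B=\sum_y\chi^B_y .
\end{equation}
These are the internal wave, the outgoing wave, the escaping flux and the monopole. If a further set $A$ is closed, and $g_A$ is formed with $S^B$, then
\begin{equation}\label{incr}
\chi^{B\cup A}-\chi^B=(1+G_BT)g_Au^B,\qquad a_{B\cup A}-a_B=(\ell^B)^Tg_Au^B,\qquad \ell^B=\one+TG_B\one .
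\end{equation}
Equation~\eqref{dir} with $f=\delta_0$ shows that the average of $F_{B\cup A}$ over the new phases is at most $F_B$.

We close the sets $B_m=\{1\le|x|\le b_m\}$ in turn, starting from $B_0=\emptyset$. The nonrandom radii $b_m\in[8^m,2\cdot8^m]$ are chosen below. Put $F_m=F_{B_m}$, and
\begin{equation}
W_0=1,\qquad W_m=\max(W_{m-1},8^mF_m),\qquad L=8^n ,
\end{equation}
where $n$ is the last scale. Thus $1\le W_m\le8^m$.

We write $\xi\preceq\xi'$ if $\E(\xi/\xi')^c\le n^C$. This relation is transitive. It is preserved by products of a fixed number of factors and by sums of polynomially many terms in $n$. It implies $\xi\le n^{C}\xi'$ with probability $1-o(1)$ as $n\to\infty$.

Let $X$ be nonrandom, with columns of norm at most one. By Eq.~\eqref{flux}, $\E\|X(1+G_BT)1_A\|^2\le2|A\cup B|$. Applying Eq.~\eqref{frac} to each increment in Eq.~\eqref{incr} and summing over scales gives
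\begin{equation}\label{size}
\|X\chi^{B_m}\|^2\preceq W_m\qquad(m\le n).
\end{equation}
In particular, $W_n$ bounds both the weight $\|\chi^{B_n}\|^2$ and the squared monopole. We now prove that the monopole can nearly reach this bound. \emph{For every $\epsilon>0$ there are radii $b_m$ and a number $\pi_0>0$ such that, for all large $n$,}
\begin{equation}\label{key}
\Prob\big(|a_{B_n}|^2\ge L^{-\epsilon}W_n\big)\ge\pi_0 .
\end{equation}

\subsection{Little flux leaves near the boundary}

Let $0<\delta<1/16$. We choose $\eta>0$ and the radii so that, for all large $m$,
\begin{equation}\label{near}
\Prob\big(\|1_{\mathcal N}u^{B_m}\|^2>\delta F_{m-1}\big)\le\delta,\qquad \mathcal N=\{b_m<|x|\le(1+\eta)b_m\}.
\end{equation}
Fix a small $\sigma>\eta$. Write $u=u^{B_{m-1}}$, and let $\mathcal S$ be the shell $||x|-b_m|\le\sigma b_m$. The allowed radii provide at least $c/\sigma$ disjoint shells, so one of them has $\E(\|1_{\mathcal S}u\|^2/F_{m-1})\le C\sigma$. This fixes $b_m$.

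Let $A=B_m\setminus B_{m-1}$ and $A_0=A\setminus\mathcal S$. The vector $1_{\mathcal N}u^{B_m}$ is linear in $u$. By Eq.~\eqref{flux}, the part due to $1_{\mathcal S}u$ has conditional mean square at most $2\|1_{\mathcal S}u\|^2$. Closing $A_0$ last, the remaining part is
\begin{equation}\label{last}
\tilde S_{\mathcal NA_0}\big(D_{A_0}^{-1}-\tilde S_{A_0A_0}\big)^{-1}1_{A_0}u,\qquad\tilde S=S^{B_m\setminus A_0}.
\end{equation}
Let $f$ equal one for $||x|-b_m|\le\eta b_m$, vanish outside $\mathcal S$, and be linear in $\ln||x|-b_m|$ in between. For large $m$, Eqs.~\eqref{dir} and \eqref{kernel} give
\[
\E\|\tilde S_{\mathcal NA_0}\|^2\le\cE_T(f)\le C\sum_{x\ne y}\frac{|f_x-f_y|^2}{(x-y)^2}\le\frac{C}{\ln(\sigma/\eta)} .
\]
For the last step, the sum tends to a double integral as $m\to\infty$. In the logarithmic variable its kernel decays exponentially, so it is bounded by the integral of the squared derivative of $f$. Equation~\eqref{frac} now yields
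\[
\E\big(\|1_{\mathcal N}u^{B_m}\|^2/F_{m-1}\big)^{1/4}\le C\sigma^{1/4}+C[\ln(\sigma/\eta)]^{-1/4}.
\]
Taking first $\sigma$ and then $\eta$ small proves Eq.~\eqref{near}.

\subsection{Backscattering turns flux into a monopole}

Call $m$ a \emph{record} if $W_m>W_{m-1}$. Fix $n^{3/4}\le m<n$, and abbreviate $b=b_m$, $B=B_m$, $W=W_m$, $\chi=\chi^B$, $u=u^B$ and $\ell=\ell^B$. Take $J=n^{12}$ sites $x_j$ equally spaced in $[2b,3b]$, up to rounding, and set
\[
I_j=[x_j-l,x_j+l],\qquad l=\lfloor be^{-n^{2/3}}\rfloor,\qquad \zeta=l/b,\qquad \mathcal I_i=I_1\cup\dots\cup I_i .
\]
The blocks $I_j$ are disjoint and lie in $B_{m+1}\setminus B_m$. Call a record \emph{successful} if
\begin{equation}\label{success}
\max_{0\le i\le J}|a_{B\cup\mathcal I_i}|^2\ge e^{-3n^{2/3}}W .
\end{equation}
We show that $m$ is an unsuccessful record with probability at most $\delta+o(1)$, uniformly in $m$.

\emph{The outgoing wave is not small at most $x_j$.} At a record, $F_m>F_{m-1}/8$. Outside the event in Eq.~\eqref{near}, the flux beyond $(1+\eta)b$ is therefore at least $F_m/2\ge W/(2b)$. In that region Eq.~\eqref{kernel} gives
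\begin{equation}
u_x=\kappa|x|^{-1+iK}\Phi(b/x)+O\big(x^{-2}\sqrt b\,\|\chi\|\big),\qquad \Phi(w)=\sum_y\chi_y(1-wy/b)^{-1+iK}.
\end{equation}
The error term is negligible by Eq.~\eqref{size}. Hence $|\Phi(w_0)|\ge c\sqrt W$ at some point with $|w_0|\le1/(1+\eta)$.

Fix $\varrho$ with $1/(1+\eta)<\varrho<1$. The Taylor coefficients of $(1-w)^{-1+iK}$ are bounded. Equation~\eqref{size}, applied to the matrix $X_{ky}=\varrho^{k/2}(y/b)^k$, thus gives $\sup_{|w|\le\varrho}|\Phi|\preceq\sqrt W$. With probability $1-o(1)$ this supremum is at most $n^C\sqrt W$.

Jensen's formula then shows that $\Phi$ has $O(\ln n)$ zeros in a slightly smaller disc containing $w_0$. Divide $\Phi$ by their Blaschke factors. By Harnack's inequality, the quotient has modulus at least $n^{-C}\sqrt W$ on $|w|\le1/2$. All but $O(\ln n)$ of the points $b/x_j$ are at distance at least $c/J$ from every zero. At these points $|\Phi|\ge e^{-C\ln^2n}\sqrt W$, and so
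\begin{equation}\label{ubig}
|u_{x_j}|\ge e^{-\sqrt n}\,\sqrt W/b .
\end{equation}

\emph{The factor $\ell$ is not small at most $x_j$.} Jensen's formula for one phase reads
\begin{equation}\label{jensen}
\E\ln\Big|v+\frac{v'd_x}{1-d_xS_{xx}}\Big|\ge\ln|v| .
\end{equation}
This is the subharmonicity also used in Herman's bound on Lyapunov exponents \cite{Herman}. Closing $B$ site by site gives $\E\ln|\ell_{x_j}|\ge0$. Equation~\eqref{frac} gives $\E|\ell_{x_j}|^{1/2}\le C$, so the negative part of $\ln|\ell_{x_j}|$ has bounded mean. By Markov's inequality, with probability $1-o(1)$ we have $|\ell_{x_j}|\ge e^{-\sqrt n}$ for three quarters of the indices. Call $j$ \emph{good} if this bound and Eq.~\eqref{ubig} both hold. At least $J/2$ indices are good, and the set of good indices depends only on the phases in $B$.

\emph{The blocks scatter almost independently.} From Eqs.~\eqref{kernel}, \eqref{frac} and \eqref{size},
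\[
\|1_{I_j}u\|\preceq\sqrt{lW}/b,\quad \|1_{I_j}(u-u_{x_j}\one)\|\preceq\zeta\sqrt{lW}/b,\qquad
\|1_{I_j}\ell\|\preceq\sqrt l,\quad\|1_{I_j}(\ell-\ell_{x_j}\one)\|\preceq\zeta\sqrt l .
\]
Equation~\eqref{gamma} gives $\|T_{I_iI_j}\|_1\le CJ\zeta$ for $i\ne j$. It also gives $T_{I_iB}=X^TY$ with $\|X\|\le C\sqrt\zeta$ and $\|Y\|\le C$. Since $\|T_{BI_j}\|\le C\sqrt\zeta$, we find
\[
\|T_{I_iB}G_BT_{BI_j}\|_1\le\|X\|\,\|YG_BT_{BI_j}\|\preceq\zeta .
\]
Thus the restriction of $S^B$ to $\mathcal I_i$ differs from $\bigoplus_{j\le i}T_{I_jI_j}$ by a matrix of trace norm $\preceq\zeta$.

Write this difference as a product of two matrices with $\|X\|\|Y\|\preceq\zeta$, and insert it in the resolvent identity. Equations~\eqref{incr} and \eqref{frac} then give, for all $i\le J$,
\begin{equation}\label{blocks}
\Big|a_{B\cup\mathcal I_i}-a_B-\sum_{j\le i}\ell_{x_j}u_{x_j}\mu_j\Big|\preceq\zeta^2\sqrt W,\qquad\mu_j=\one^TG_{I_j}\one .
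\end{equation}

The reflection amplitudes $\mu_j$ are independent of each other and of the phases in $B$. Appendix~\ref{appC} shows, as a consequence of coherent backscattering, that
\begin{equation}\label{cbs}
\Prob\big(|\mu_j|\ge l/\ln l\big)\ge c(\ln l)^{-11}.
\end{equation}
Since $\ln l\le Cn$ and $J=n^{12}$, this event occurs for some good $j$ with probability $1-o(1)$. The corresponding term in Eq.~\eqref{blocks} is at least $c\,n^{-1}e^{-2\sqrt n}\zeta\sqrt W$, which is much larger than the error. One of the two monopoles before and after closing $I_j$ is at least a third of this term. This proves Eq.~\eqref{success}.

\subsection{The monopole survives to the last scale}

Close the sites of $B_n$ one at a time, in a fixed order that passes through all the sets used above. Let $\cY_k$ be the value of $\ln|a|^2$ after $k$ sites, so that $\cY_0=0$. Let $\cY_k^*$ be its running maximum, and let $\cY$ and $\cY^*$ be the final values.

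The increments $\Delta_m=\ln(W_m/W_{m-1})$ vanish except at records, where they are at most $\ln(8F_m/F_{m-1})$. Since $\E(F_m/F_{m-1})\le1$, we have $\E\Delta_m^2\le C$. After the last successful record, $W_m$ grows only at unsuccessful records and at $m=n$. If there is no successful record, we use $\cY^*\ge0$ and $W_m\le8^m$ for $m<n^{3/4}$. In both cases
\[
\ln W_n-\cY^*\le o(n)+\Delta_n+\sum_{m\ \rm unsuccessful}\Delta_m .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{max}
\E(\ln W_n-\cY^*)_+\le Cn\sqrt\delta+o(n),
\end{equation}
with $C$ independent of $\delta$.

By Eqs.~\eqref{incr} and \eqref{jensen}, $\cY_k$ is a submartingale. We apply the Az\'ema--Yor transformation \cite{AY}. For $\beta>0$, put
\[
\mathcal H_k=e^{\beta\cY_k^*}\big[1-\beta(\cY_k^*-\cY_k)\big].
\]
Checking separately whether the maximum increases, one finds $\mathcal H_{k+1}-\mathcal H_k\ge\beta e^{\beta\cY_k^*}(\cY_{k+1}-\cY_k)$. Hence $\E\mathcal H_k\ge1$, and
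\[
1\le\big(\E e^{2\beta\cY^*}\big)\,\Prob\big(\cY^*-\cY<1/\beta\big).
\]
Equation~\eqref{frac} gives $\E|a|^{1/2}\le CL^{1/4}$ at each of the $O(L)$ steps, so $\E e^{\cY^*/4}\le CL^{5/4}$. For $\beta=1/(\epsilon n)$ this implies $\E e^{2\beta\cY^*}\le e^{C/\epsilon}$. Therefore
\[
\Prob(\cY^*-\cY<\epsilon n)\ge e^{-C/\epsilon},
\]
where $C$ is again independent of $\delta$.

We now choose $\delta$ so small that, by Eq.~\eqref{max}, $\Prob(\ln W_n-\cY^*>\epsilon n)\le\frac12e^{-C/\epsilon}$ for large $n$. Since $2\epsilon n<\epsilon\ln L$, Eq.~\eqref{key} follows with $\pi_0=\frac12e^{-C/\epsilon}$.

\section{Profile of the wave packet}\label{profile}

\emph{For every $K>0$ there are constants $C,c_0>0$, and for every $\epsilon>0$ there is a time $t_0(K,\epsilon)$, such that for all $N$}
\begin{align}
\sum_{|x|\ge R}\Pi_t(x)&\le\frac{Ct}{R}&&(t>0,\ R\ge1),\label{upper}\\
\Pi_t(x)&\ge\frac{t^{1-\epsilon}}{x^2}&&(t_0\le t\le|x|\le c_0N).\label{lower}
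\end{align}

\subsection{Upper bound}

On two copies of the ring, the matrix
\[
S=\begin{pmatrix}rT_N&\sqrt{1-r^2}\\ \sqrt{1-r^2}&-r\overline{T_N}\end{pmatrix}
\]
is symmetric and unitary. Closing the first copy leaves $S'=-r\overline{T_N}+(1-r^2)(D^{-1}-rT_N)^{-1}$, whose second term has mean zero. Use the same function $f$ on both copies, so that $\cE_S(f)=2r^2\cE_{T_N}(f)$. Equations~\eqref{dir} and \eqref{Pi} give
\begin{equation}
\sum_{x,y}\Pi_t(x-y)|f_x-f_y|^2\le t\sum_{x,y}|T_N(x-y)|^2|f_x-f_y|^2 .
\end{equation}
Take $f_y=(1-2|y|/R)_+$. Then $\sum_y|f_{y+x}-f_y|^2$ is at least $cR$ for $|x|\ge R$, and at most $CR\min(1,x^2/R^2)$ for all $x$. Since $|T_N(x)|\le C/|x|$, the right-hand side is at most $Ct$. This proves Eq.~\eqref{upper}.

\subsection{Lower bound}\label{low}

Let $\epsilon$ be small, and let $L=8^n$ be the largest power of $8$ not exceeding $t^{1-3\epsilon}$. Put $\Lambda=[-b_n,b_n]$ and $\Lambda'=x+\Lambda$. Write $\chi,a,W$ for $\chi^{B_n},a_{B_n},W_n$, and use primes for their independent copies centred at $x$.

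The resolvent in Eq.~\eqref{Pi} is a power series in the $d_y$. Averaging it over the phases outside $\Lambda\cup\Lambda'$ sets those variables to zero, and can only decrease its mean square. Thus
\begin{equation}\label{restrict}
(1+t)\,\Pi_t(x)\ge\E\big|(D^{-1}-M)^{-1}_{x0}\big|^2,
\end{equation}
where $M$ is the restriction of $rT_N$ to $\Lambda\cup\Lambda'$.

Compare $M$ with $M^0=T_{\Lambda\Lambda}\oplus T_{\Lambda'\Lambda'}$. Split $E=M-M^0$ into its block-diagonal part $E^d$ and its off-diagonal part $E^o$. From Eqs.~\eqref{kernel}, \eqref{ring} and \eqref{gamma},
\[
\gamma(E^d)\le C/t,\qquad\gamma(E^o)\le C/|x| .
\]
Moreover, the block $E^o_{\Lambda'\Lambda}$ differs from the constant $rT_N(x)$ by a matrix with $\gamma\le CL/x^2$. For $c_0$ small and $t$ large, $|rT_N(x)|\ge c/|x|$.

Close all sites of $\Lambda\cup\Lambda'$ except $0$ and $x$. This turns $M$ and $M^0$ into $2\times2$ contractions $\Sigma$ and $\Sigma^0$. The matrix $\Sigma^0$ is diagonal, and $1-|\Sigma^0_{00}|\le F_n\le W/L$. Let $\Xi$ have the columns $\chi$ and $\chi'$, and let $g$ be the inverse of $D^{-1}-M$ on the closed sites. Taking the Schur complement in the basis formed by $\chi$, $\chi'$ and the closed sites gives the exact identity
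\begin{equation}\label{schur}
\Sigma=\Sigma^0+\Xi^T(E+EgE)\,\Xi .
\end{equation}

To estimate these terms, factor each $E_i$ as in the definition of $\gamma$, and apply Eq.~\eqref{size} at the two ends and Eq.~\eqref{frac} in between. For resolvents $g_i$ of nonrandom contractions,
\begin{equation}\label{chain}
|\chi'^TE_1g_1E_2\cdots g_{k-1}E_k\chi|\preceq\sqrt{WW'}\,L^{k-1}\prod_{i=1}^k\gamma(E_i).
\end{equation}
The same bound holds with $\chi$, or $\chi'$, at both ends. It gives $|\Sigma_{00}-\Sigma^0_{00}|\preceq W/t$, and similarly at $x$.

In $\Sigma_{x0}$, every term contains a factor $E^o$ except $\chi'^TE^dgE^d\chi$. In that term we use $g=g^d+g^dE^og$, where $g^d$ is formed with the block-diagonal part of $M$. The contribution of $g^d$ alone vanishes, since it does not connect the blocks. Equation~\eqref{chain} then yields
\begin{equation}
|\Sigma_{x0}-rT_N(x)\,aa'|\preceq\frac Lt\,\frac{\sqrt{WW'}}{|x|},\qquad|\Sigma_{x0}|,\,|\Sigma_{0x}|\preceq\frac{\sqrt{WW'}}{|x|}.
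\end{equation}
Note that $L/|x|\le L/t\le L^{-3\epsilon}$. Apply Eq.~\eqref{key} to both blocks. With probability at least $\pi_0^2/2$,
\begin{equation}\label{event}
1-|\Sigma_{00}|\le\frac{2W}{L},\quad1-|\Sigma_{xx}|\le\frac{2W'}{L},\quad|\Sigma_{x0}\Sigma_{0x}|\le\frac{WW'}{L^2},\quad|\Sigma_{x0}|\ge cL^{-\epsilon}\frac{\sqrt{WW'}}{|x|}.
\end{equation}

This event does not involve $d_0$ or $d_x$. The matrix element in Eq.~\eqref{restrict} equals
\[
\frac{d_0d_x\Sigma_{x0}}{(1-d_0\Sigma_{00})(1-d_x\Sigma_{xx})-d_0d_x\Sigma_{x0}\Sigma_{0x}} .
\]
Restrict $d_0$ and $d_x$ to arcs of lengths $W/L$ and $W'/L$, centred where $d_0\Sigma_{00}$ and $d_x\Sigma_{xx}$ are nonnegative. There the denominator is at most $CWW'/L^2$. On the event \eqref{event}, the mean square over these two phases is therefore at least
\[
c\,\frac{WW'}{L^2}\cdot\frac{L^{-2\epsilon}WW'/x^2}{(WW'/L^2)^2}=c\,\frac{L^{2-2\epsilon}}{x^2}.
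\]
The unknown weights $W$ and $W'$ have cancelled. We obtain $\Pi_t(x)\ge c\pi_0^2\,t^{1-8\epsilon}/x^2$, which is Eq.~\eqref{lower} after renaming $\epsilon$.

\section{Two-parameter scaling in time and size}\label{scaling}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$\langle|p|^k\rangle_t$&$0<k<1$&$k=1$&$k>1$\\
\hline
$t\le N$&$t^k$&$t\ln(eN/t)$&$tN^{k-1}$\\
\hline
$t\ge N$&$N^k$&$N$&$N^k$\\
\hline
\end{tabular}
\caption{\label{tab}Moments of the MKR at any kick strength. Each entry is an upper bound up to a constant, and a lower bound up to a factor $\min(t,N)^{-\epsilon}$ for every $\epsilon>0$.}
\end{table}

\subsection{Moments of the wave packet}

The entries of Table~\ref{tab} have the form $N^k\mathcal G_k(t/N)$. Here $\mathcal G_k(v)=1$ for $v\ge1$. For $v\le1$ it equals $v^k$, $v\ln(e/v)$ or $v$, according as $k<1$, $k=1$ or $k>1$. \emph{For all $K,k,\epsilon>0$, once $\min(t,N)$ is large enough,}
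\begin{equation}\label{moments}
\min(t,N)^{-\epsilon}\le\frac{\langle|p|^k\rangle_t}{N^k\,\mathcal G_k(t/N)}\le C .
\end{equation}

The upper bound follows from Eq.~\eqref{upper}, since $\langle|p|^k\rangle_t\le C\sum_{R\le N}R^{k-1}\min(1,t/R)$. For $t\le c_0N/2$, the lower bound follows by summing Eq.~\eqref{lower} against $|x|^k$.

For later times, consider $\sum_x\Pi_t(x)[1-\cos(2\pi x/N)]$. By translation invariance and the spectral decomposition of $U$, this is an average of $1-\cos\omega s$ over eigenphase differences $\omega$, with the nonnegative weights $N^{-1}|\langle\Psi_\alpha|e^{2\pi i\hat p/N}|\Psi_{\alpha'}\rangle|^2$. The time average of $1-\cos\omega s$ is
\[
\left[\frac1{t(1+2t)(1-\cos\omega)}+\frac{2+2t}{1+2t}\right]^{-1},
\]
which is nondecreasing in $t$. The sum is at least $cN^{-\epsilon}$ at $t=c_0N/2$, and so remains at least that large. For $k\le2$ we use $1-\cos v\le C|v|^k$, and for $k>2$ we use H\"older's inequality. This completes the proof of Eq.~\eqref{moments}.

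The exponent written $D_2^\mu/D_2^\psi$ in the moment laws of Ref.~\cite{CLG} is thus exactly $1$, for every $K$. The fitted ratio $0.64/0.70$ cannot be its asymptotic value.

\subsection{Inverse participation ratios of the wave packet}

Let $\langle P_q\rangle_\infty$ be the average of $P_q(U^s\delta_0)$ over the phases and over all times. \emph{There are absolute constants $q_0\in(1/2,1)$ and $c,C>0$ such that, for $0<K\le c$ and $N\ge N_0(K)$,}
\begin{equation}\label{weak}
\langle P_{q_0}\rangle_\infty\le N^{CK^c}.
\end{equation}

Let $\chi$ be the internal wave when all sites of the ring except the origin are closed. Appendix~\ref{appD} proves that $\E\|\chi\|^{2\nu}\le N^{CK^c}$ for a small absolute constant $\nu>0$. This controls the eigenstates through the relation between delay times and intensities \cite{OF}, which is exact here.

Indeed, fix the phases other than $d_0$. Almost every $\omega$ is an eigenphase of $U$ for exactly one value of $d_0$. The eigenvector is $\chi$, evaluated with the phases $e^{-i\omega}d_y$, and $d\omega/d(\arg d_0)=|\Psi(0)|^2=\|\chi\|^{-2}$. Changing variables from $\arg d_0$ to $\omega$ gives
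\begin{equation}\label{delay}
\frac1N\,\E\sum_\alpha P_{1-\nu}(\Psi_\alpha)=\E\sum_\alpha|\Psi_\alpha(0)|^{2-2\nu}=\E\|\chi\|^{2\nu}.
\end{equation}

The spectrum is almost surely simple. To see this, note that a degenerate eigenspace contains both a vector that is nonzero at some site $x$ and a vector that vanishes there. The second places the eigenvalue in a finite set independent of $d_x$. The first then has probability zero, because the eigenphase moves strictly with $d_x$.

The time average of $|(U^s)_{x0}|^2$ is therefore $\sum_\alpha|\Psi_\alpha(x)\Psi_\alpha(0)|^2$. For $1/2<q<1$, concavity and translation invariance give
\begin{equation}
\langle P_q\rangle_\infty\le\frac1N\,\E\sum_\alpha P_q(\Psi_\alpha)^2\le\frac1N\,\E\sum_\alpha P_{2q-1}(\Psi_\alpha).
\end{equation}
The last step is the Cauchy--Schwarz inequality with $P_1=1$. Taking $q_0=1-\nu/2$ proves Eq.~\eqref{weak}.

Now let $K$ be so small that $\theta=CK^c/(1-q_0)<1$. The function $\ln\langle P_q\rangle_\infty$ is convex in $q$, vanishes at $q=1$, and is at most $\ln N$ as $q\to0$. Consequently
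\begin{equation}
\langle P_q\rangle_\infty\ \begin{cases}\le N^{1-q-(1-\theta)(1-q_0)q/q_0},&0<q\le q_0,\\ \le N^{\theta(1-q)},&q_0\le q<1,\\ \ge N^{-\theta(q-1)},&q>1.\end{cases}
\end{equation}
For every positive $q\ne1$, this differs from $N^{1-q}$ by a power of $N$. The saturation law of Ref.~\cite{CLG}, and the scaling form $N^{1-q}g(t/t_N^*)$ built on it, therefore fail for weak kicks. This does not contradict their simulations, which were made at $K=10$.

\section{Conclusion}\label{concl}

We have obtained the spreading exponents of the MKR from its Floquet operator, at every kick strength and for all moments, on both sides of the saturation time. No multifractal dimension enters them, and none was assumed to exist. For weak kicks, the moments saturate at nearly their ergodic values, while each packet remains concentrated on an algebraically small fraction of the sites.

Several questions remain open. Our bounds concern time averages, and the lower bound loses a factor $t^{\epsilon}$, so we have not shown convergence to a scaling function. We have not determined the exact exponents of the participation ratios, nor the kick strengths at which the law $N^{1-q}$ holds. It would also be interesting to extend the argument to kicks that break time-reversal symmetry strongly, for which Eq.~\eqref{dir} is not available.

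\appendix

\section{Matrix elements of the kick}\label{appA}

For an integer $x\ge1$, integration by parts gives
\[
T(x)=\frac1\pi\int_0^\pi(\vartheta/\pi)^{-iK}\cos(\vartheta x)\,d\vartheta=iK(\pi x)^{-1+iK}\int_0^{\pi x}v^{-1-iK}\sin v\,dv .
\]
The last integral is $\Gamma(-iK)\sin(-i\pi K/2)+O(1/x)$, which proves Eq.~\eqref{kernel}.

It follows that $\nabla T$ is absolutely summable. Its Fourier series is continuous and vanishes at $\vartheta=0$, so Poisson summation gives $\nabla T_N(x)=\sum_m\nabla T(x+mN)$. This is the second bound in Eq.~\eqref{ring}, and it shows that $T_N-T$ is constant over a period up to $O(1/N)$. The sum of $T_N$ over a period has modulus one, and the partial sums of $\kappa x^{-1+iK}$ are bounded. The constant is therefore $O(1/N)$. For $K\le1$ the same steps give, with absolute constants,
\begin{equation}\label{smallK}
|T_N(x)|\le CK/|x|+C/N,\qquad|\nabla T_N(x)|\le CK/x^2\qquad(x\ne0,-1).
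\end{equation}

Reference~\cite{CLG} instead shifts half of the grid by $1/N$. This changes the $j$th eigenvalue of the kick, counted from the singularity, by an amount $e_j$ with $|e_j|\le C/(1+j)$ and $|e_{j+1}-e_j|\le C/(1+j)^2$. The change $\Delta$ of $T_N$ has $\|\Delta\|_1\le C\ln N$ and $\gamma(\Delta)\le C\ln N/N$. Summation by parts gives
\[
|\Delta(x)|\le \frac{C\ln(N/|x|)}{N},\qquad|\nabla\Delta(x)|\le\frac{C\ln(2|x|)}{N|x|}.
\]
Section~\ref{low} uses symmetry only for $M^0$, and its errors grow by at most a factor $\ln t$. Hence Eq.~\eqref{lower} is unchanged. The squared Hilbert--Schmidt distance between the two evolutions after $s$ kicks is at most $2s\|\Delta\|_1$. Equation~\eqref{upper} therefore acquires at most the extra term $Ct\ln N/N$.

\section{Flux and fractional-moment bounds}\label{appB}

Let $u$ be a vector on $A$, and $\phi=(D_A^{-1}-rS_{AA})^{-1}u$ with $r<1$. Then $\|\phi\|=\|u+rS_{AA}\phi\|$, so
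\[
\|S_{A^cA}\phi\|^2=\|\phi\|^2-\|S_{AA}\phi\|^2\le\|u\|^2+2r\,{\rm Re}\,\langle u,S_{AA}\phi\rangle .
\]
Since $\E\phi=0$, Fatou's lemma as $r\to1$ gives the first bound in Eq.~\eqref{flux}, column by column. The second is its transpose.

For Eq.~\eqref{frac}, write $(D^{-1}-M)^{-1}=(1-DM)^{-1}D$, and replace $D$ by $zD$ with $z$ uniform on the circle. For a unit vector $v$, the function $h(z)=\langle v,(1-zDM)^{-1}v\rangle$ has positive real part in the disc, and $h(0)=1$. Since $|h|^s\le{\rm Re}\,h^s/\cos(\pi s/2)$, the mean of $|h|^s$ on the circle is at most $1/\cos(\pi s/2)$. Polarization proves Eq.~\eqref{frac} when $X$ is a row and $Y$ a column.

For matrices, take independent standard complex Gaussian vectors $v,v'$. The singular value decomposition and concavity give $\|Q\|^s\le C_s\E|v^TQv'|^s$ for any matrix $Q$. Apply this to $Q=X(D^{-1}-M)^{-1}Y$, and use $\E\|X^Tv\|^s\le\|X\|^s$ and $\E\|Yv'\|^s\le\|Y\|^s$.

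\section{Coherent backscattering from one block}\label{appC}

Let $I=[-l,l]$ with $l$ large. By Eq.~\eqref{kernel}, $\Gamma=\|T_{I^cI}\|^2\le C\ln l$. Take a unit vector $w$ supported outside $I$, and put $u=T_{II^c}w$.

Choose a unitary $\mathcal W$ that is the identity on $I$ and has $w$ as a column. The matrix $\mathcal W^TT\mathcal W$ is again symmetric and unitary. Let $f$ equal $1$ on the channel $w$, $\beta$ on $I$, and $0$ elsewhere. Before and after closing $I$, the form $\cE(f)$ equals
\[
1-|w^TTw|^2-2\beta\|u\|^2+\beta^2\Gamma\qquad\text{and}\qquad1-|w^TTw+u^TG_Iu|^2 .
\]
By Eq.~\eqref{onesite}, $\E\,u^TG_Iu=0$. Optimizing Eq.~\eqref{dir} over $\beta$, and using unitarity, we find
\begin{equation}\label{refl}
\E|u^TG_Iu|^2\ge\|u\|^4/\Gamma,\qquad|u^TG_Iu|\le2 .
\end{equation}

Now take $\lambda=(\ln l)^5$, $R=\lceil\lambda l\rceil$, and $w_x=(2R)^{-1/2}|x|^{-iK}$ for $R<|x|\le2R$. The terms linear in $y/x$ cancel between $x$ and $-x$, so
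\[
u_y=(2R)^{-1/2}\big[2\kappa\ln2+O(\lambda^{-2})\big]\qquad(y\in I).
\]
Thus $\|u\|^2\ge c/\lambda$. Up to a phase, $u/\|u\|$ is within $C\lambda^{-2}$ of $v=\one/\sqrt{|I|}$.

The variable $Z=|u^TG_Iu|/\|u\|^2$ satisfies $Z\le C\lambda$ and $\E Z^2\ge c/\ln l$. By Eq.~\eqref{frac}, $Z\le|v^TG_Iv|+\xi$ with $\E\xi^{3/4}\le C\lambda^{-3/2}$. Hence
\[
\E\min(\xi,C\lambda)^2\le C\lambda^{5/4}\,\E\xi^{3/4}\le C(\ln l)^{-5/4},
\]
which is negligible compared with $\E Z^2$. It follows that $\E\min(|v^TG_Iv|,C\lambda)^2\ge c/\ln l$. The probability that $|v^TG_Iv|\ge1/\ln l$ is then at least $c/(\lambda^2\ln l)$, which proves Eq.~\eqref{cbs}.

\section{Weight of the stationary wave for weak kicks}\label{appD}

Here $T$ stands for $T_N$, $K$ is small, and the constants $c,C$ are absolute. Let $b$ be a power of $8$ with $8b\le K^2N$. Put $B=\{1\le|x|\le b\}$ and $A=\{b<|x|\le8b\}$. Define a linear map $X_b$ through
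\[
\|X_b\phi\|^2=\Big|\sum_y\phi_y\Big|^2+\frac1b\sum_{z\ge1}\Big(\Big|\sum_{y\ge z}\phi_y\Big|^2+\Big|\sum_{y\le-z}\phi_y\Big|^2\Big).
\]
This decreases with $b$, and the columns of $X_b$ with $|y|\le b$ have squared norm at most $2$. For $\phi$ supported in $[-b,b]$, summation by parts and Eq.~\eqref{smallK} give
\begin{equation}\label{far}
\|1_{\{|x|>2b\}}T\phi\|\le CKb^{-1/2}\|X_b\phi\| .
\end{equation}

We follow the three quantities
\[
Z=\|X_b\chi^B\|,\qquad Q=\sqrt{bF_B},\qquad H^2=1+b^{-1}\|X_bG_BT1_{B^c}\|^2 .
\]
A prime denotes their value at the scale $8b$. Let $\E_B$ be the average with the phases in $B$ held fixed, and let $\xi$ denote any random variable with $\E_B\,\xi^c\le C$. We claim that
\begin{equation}\label{rec}
Z'\le Z+\xi HQ,\qquad Q'\le\xi Q,\qquad Q'\le\xi K(Z+HQ),\qquad\E_BH'^2\le C+H^2/2 .
\end{equation}

The first bound follows from Eqs.~\eqref{incr} and \eqref{frac}, because $\|X_{8b}(1+G_BT)1_A\|\le C\sqrt b\,H$. The second follows from $\E_BF_{B\cup A}\le F_B$.

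For the third, split $u^B$ at $|x|=2b$. By Eqs.~\eqref{flux} and \eqref{far}, the outer part contributes at most $\xi KZ$ to $Q'$. Treat the inner part as in Eq.~\eqref{last}, with $A_0=\{b<|x|\le2b\}$ and $\mathcal N=\{|x|>8b\}$. Let $f$ decrease linearly from $1$ at $|x|=2b$ to $0$ at $|x|=8b$, and be constant elsewhere. Equations~\eqref{dir}, \eqref{smallK} and \eqref{far} give
\[
\E_B\|\tilde S_{\mathcal NA_0}\|^2\le\cE_{S^B}(f)\le2\cE_T(f)+2\|1_{\{|x|>2b\}}TG_BT1_{B^c}\|^2\le CK^2H^2 .
\]
By Eq.~\eqref{frac}, the inner part thus contributes at most $\xi KHQ$.

For the fourth, note that $G_{B\cup A}T=G_BT+(1+G_BT)g_AS^B$ on the columns outside $B\cup A$. Equation~\eqref{flux} then gives $8b\,\E_B(H'^2-1)\le4b(H^2-1)+Cb$.

Now set $\mathcal V=Z+(K^{-1/2}+H)Q$. Since $H'\le\xi H$, the first two bounds in Eq.~\eqref{rec} give $\mathcal V'\le\xi\mathcal V$. Since $Q\le\sqrt K\,\mathcal V$, the first and third give $\mathcal V'\le(1+\xi\sqrt KH)\mathcal V$. With $\mu=\min(1,\sqrt KH)$, concavity yields
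\[
\E_B\mathcal V'^s\le e^{Cs\mu^c}\,\mathcal V^s\qquad(0<s\le c).
\]
Fix $s$ so small that $e^{Cs}\le4/3$, and put $\Omega=1+\sqrt KH^2$. If $\sqrt KH^2\le1$, then $\mu\le K^{1/4}$ and $\E_B\Omega'\le(1+C\sqrt K)\Omega$. Otherwise $\E_B\Omega'\le(\frac34+C\sqrt K)\Omega$. In both cases the Cauchy--Schwarz inequality gives
\[
\E_B(\mathcal V'^s\Omega')^{1/2}\le e^{CK^c}(\mathcal V^s\Omega)^{1/2}.
\]
The initial value at $b=1$ is bounded by Eqs.~\eqref{flux} and \eqref{frac}. Hence $\E Q^{s/2}\le C_KN^{CK^c}$ at every scale up to $K^2N$.

Finally, close all remaining sites except the origin in one step. By Eqs.~\eqref{incr}, \eqref{flux} and \eqref{frac}, each of the $O(\ln N)$ increments of $\chi$ has norm at most $\xi Q/K$, where now $\E\xi^c\le C$. H\"older's inequality gives $\E\|\chi\|^{2\nu}\le C_KN^{CK^c}\ln N$ for a small absolute constant $\nu>0$. For $N\ge N_0(K)$ the prefactors can be absorbed in the exponent.

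\end{document}
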